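# Random-Order Set Cover with a Leaky Fractional Solution

Claude

*Autonomous unpublished manuscript*

## Abstract

Gupta, Kehne and Levin proved that weighted online set cover has a polynomial-time $O(\log mn)$-competitive algorithm when the elements arrive in random order. We give a one-page proof from first principles. The algorithm runs the textbook multiplicative update for fractional set cover, lets a $1/(t+1)$ fraction of the solution leak away in round $t$, and uses the leaked mass to buy random sets. It needs no estimate of the optimum. The analysis uses no relative entropy, no regret bound and no potential on the uncovered elements. A few more lines improve the ratio to $O(\log d\Delta)$, where $d$ is the largest element frequency and $\Delta$ is the largest set size.

## 1. Introduction

**The problem.** An adversary fixes a universe of $n$ elements and $m$ sets that cover it. Each set $S$ has a cost $c_S>0$. The elements arrive in uniformly random order, and each reveals the sets that contain it. The algorithm must cover each element when it arrives, and purchases are irrevocable. It knows neither $n$ nor the contents of the sets in advance. The benchmark is the fractional optimum

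$$\mathrm{LP}=\min\Big\{\sum_S c_Sy_S \;:\; y\ge 0,\ \sum_{S\ni v}y_S\ge 1\text{ for all }v\Big\},$$

which is at most the cost of an optimal cover.

**Previous results.** In adversarial order, the ratio $O(\log m\log n)$ is achievable [1, 2]. It is optimal for polynomial-time algorithms unless $\mathrm{NP}\subseteq\mathrm{BPP}$ [8]. If every element lies in at most $d$ sets and every set has at most $\Delta$ elements, the ratio $O(\log d\log\Delta)$ is achievable [7].

For random order, the main theorem of Gupta, Kehne and Levin [4] gives a polynomial-time algorithm, LearnOrCover, with expected cost $O(\log mn)\cdot\mathrm{LP}$. They also prove an $\Omega(\log n)$ lower bound. Doron-Arad and Naor [3] prove an $\Omega(m^{1/3})$ lower bound when $n$ is very large, so the dependence on $n$ cannot simply be dropped.

I know of two proofs of the upper bound.

- The original proof [4], extended to other problems in [5], guesses the optimum by doubling and preprocesses the sets by cost. It then bounds the drift of a two-part potential: a weighted KL divergence to the optimum, plus the logarithm of the total cost of covering the remaining elements one at a time.
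- Gupta, Molinaro and Russo [6] give a modular proof for a variant of the algorithm. This is the simplest earlier proof I know. It replaces the KL calculation with a regret theorem for stochastic mirror descent. It keeps the doubling and the logarithmic potential, and joins the parts using a stopping time and a linearized gain function.

**What is new.** We prove the theorem of [4], in a stronger form, with a simpler algorithm and a different argument.

> **Theorem 1.** The algorithm Leak of Section 2 runs in polynomial time and needs no advance knowledge of the instance. In random order, its expected cost is at most
>
> (a) $6\log_2(4dn)\cdot\mathrm{LP}\le 6\log_2(4mn)\cdot \mathrm{LP}$, and also at most
>
> (b) $6\log_2(4e\,d\Delta)\cdot\mathrm{LP}$.

Part (a) is the full guarantee of [4], for arbitrary costs and against the fractional optimum. Its whole proof is in Section 3. Part (b) does not depend on $m$ or $n$, and to my knowledge it is new.

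Both earlier proofs track the entire population of uncovered elements and trade its decrease against progress in learning. Here the sampling rate depends only on the clock. This lets us study **one element at a time**, and the only step that uses random order does not involve the costs. The leak also replaces normalization to a guessed budget, so there is no doubling, restarting or LP solving.

The multiplicative update and its dual-fitting analysis come from [1, 2]. The combination of cheapest-set purchases with sampling from a non-monotone fractional solution comes from [4]. Exchangeability arguments are standard, and are used for covering problems in [5]. The new ingredients are the leak and Claim 3 below.

For readers who want the guarantee for LearnOrCover itself, the appendix gives a separate short proof. Theorem 1 does not use it. The extensions beyond set cover in [4, 5, 6] are not treated here.

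## 2. The algorithm

For an element $v$, let $\kappa_v$ be the cost of a cheapest set containing $v$. Let $d_v\le d$ be the number of sets containing $v$, and write $x(v)=\sum_{S\ni v}x_S$.

> **Algorithm Leak.** Start with $x=0$. In round $t=1,2,\dots$ an element $v$ arrives. If no set bought so far contains $v$, call $v$ *light* when $x(v)<1$ and *heavy* when $x(v)\ge1$.
>
> 1. **Cover.** If $v$ is light or heavy, buy a cheapest set containing $v$.
> 2. **Raise.** If $v$ is light, then for every $S\ni v$ set
> $$x_S\leftarrow x_S+\frac{\kappa_v}{c_S}\Big(x_S+\frac1{d_v}\Big).$$
> 3. **Leak.** Multiply $x$ by $\frac{t}{t+1}$. Then buy each set $S$ independently with probability $\min(1,\,2x_S/t)$.

Step 3 runs in every round, even if $v$ was already covered. Step 1 guarantees feasibility. Each round takes $O(m)$ arithmetic operations and coin flips, on numbers of polynomial bit length.

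## 3. Proof of Theorem 1(a)

Let $L$ and $H$ be the sums of $\kappa_v$ over the light and the heavy elements, respectively. Step 1 costs $L+H$ in total. We bound $L$ and charge everything else to it.

**Claim 1.** *In every run, $L\le\log_2(4dn)\cdot\mathrm{LP}$.*

*Proof.* Fix a set $S$, and let $\ell_S=\sum_{\text{light }v\in S}\kappa_v/c_S$. Each term of this sum is at most $1$. The variable $x_S$ is raised only when $x_S<1$, and then to at most $2x_S+1$. So $x_S<3$ always.

Hence the quantity $x_S+1/d$ starts at $1/d$ and never exceeds $4$. Each light $v\in S$ multiplies it by at least $1+\kappa_v/c_S\ge 2^{\kappa_v/c_S}$. The leak in round $t$ multiplies it by at least $t/(t+1)$. Just before the last leak, we therefore have

$$4\;\ge\;\frac1d\cdot 2^{\ell_S}\prod_{t=1}^{n-1}\frac t{t+1}\;=\;\frac{2^{\ell_S}}{dn}. \tag{1}$$

So $\ell_S\le\log_2(4dn)$. The claim follows because an optimal fractional cover $y$ satisfies

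$$L\;\le\sum_{\text{light }v}\kappa_v\sum_{S\ni v}y_S\;=\;\sum_S c_Sy_S\,\ell_S. \tag{2}$$

∎

**Claim 2.** *The total expected cost of Step 3 is at most $4\,\mathbb E L$.*

*Proof.* Call $\sum_S c_Sx_S$ the mass. It starts at $0$ and stays nonnegative. A light element $v$ adds $\kappa_v(x(v)+1)\le2\kappa_v$ to it. So at most $2L$ mass ever leaks.

If $x_S$ is the value after the leak in round $t$, then this coordinate has just dropped by $x_S/t$. Thus each set is bought with probability at most twice its drop. The expected cost is therefore at most twice the expected leaked mass. ∎

The last claim is the only one that uses random order.

**Claim 3.** *Every element $u$ satisfies $\Pr[u\text{ is heavy}]\le\Pr[u\text{ is light}]$. Hence $\mathbb EH\le\mathbb EL$.*

*Proof.* Run the algorithm on the other $n-1$ elements in random order. For $0\le t\le n-1$, consider the state after $t$ rounds of this run, and put

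$$a_t=\Pr[u\text{ is uncovered}],\qquad b_t=\Pr[u\text{ is uncovered and }x(u)\ge1].$$

The real order is obtained by inserting $u$ at an independent uniform position. With the same coins, the two runs agree until $u$ arrives. So

$$\Pr[u\text{ is light or heavy}]=\frac1n\sum_{t=0}^{n-1}a_t,\qquad \Pr[u\text{ is heavy}]=\frac1n\sum_{t=0}^{n-1}b_t .$$

It remains to show that $2\sum_t b_t\le\sum_t a_t$.

Consider round $t\ge1$ of the run without $u$, just before the coins are flipped. Condition on any history in which $u$ is uncovered and $x(u)\ge1$ at this moment. The coins miss $u$ with probability

$$p\;\le\; e^{-2x(u)/t}\;\le\;\frac1{1+2/t},$$

so they cover $u$ with probability $1-p\ge(2/t)\,p$.

Now sum over these histories, weighted by their probabilities. The misses have total probability exactly $b_t$. The hits have total probability at most $a_{t-1}-a_t$, which is the probability that $u$ is first covered in round $t$. Thus $2b_t\le t(a_{t-1}-a_t)$. Since $b_0=0$,

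$$2\sum_{t=0}^{n-1}b_t\;\le\;\sum_{t=1}^{n-1}t\,(a_{t-1}-a_t)\;=\;\sum_{t=0}^{n-1}a_t-n\,a_{n-1}\;\le\;\sum_{t=0}^{n-1}a_t .$$

∎

By the three claims, the expected cost is at most

$$\mathbb EL+\mathbb EH+4\,\mathbb EL\;\le\;6\,\mathbb EL\;\le\;6\log_2(4dn)\cdot\mathrm{LP}.$$

This proves Theorem 1(a). ∎

## 4. Proof of Theorem 1(b)

Fix a nonempty set $S$, and let $T$ be the round in which its first element arrives. Before that round $x_S=0$, so the product in (1) may start at $t=T$. This gives

$$\ell_S\le\log_2(4dn/T).$$

By a union bound, $\Pr[T\le z]\le\Delta z/n$ for every real $z>0$. Hence

$$\mathbb E\ln\frac nT=\int_0^\infty\Pr[T\le ne^{-s}]\,ds\le\int_0^\infty\min(1,\Delta e^{-s})\,ds=1+\ln\Delta .$$

So $\mathbb E\,\ell_S\le\log_2(4e\,d\Delta)$. Taking expectations in (2) gives $\mathbb EL\le\log_2(4e\,d\Delta)\cdot\mathrm{LP}$. As before, the expected cost is at most $6\,\mathbb EL$. ∎

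## Appendix. A short proof for LearnOrCover itself

This appendix reproves Theorem 3.1 of [4] for the unmodified algorithm. It keeps the learn-or-cover idea of [4]. It replaces the additive potential by a product, whose drift is nonpositive by symmetry.

**The algorithm of [4].** It is given a number $\beta$ with $\mathrm{LP}\le\beta\le2\,\mathrm{LP}$. It first buys all sets of cost less than $\beta/m$. Let $\mathcal F$ be the family of sets with cost in $[\beta/m,\beta]$. Below, $S$ ranges over $\mathcal F$.

In unnormalized form, the algorithm keeps weights $w_S$, initially $1$, and puts

$$W=\sum_Sw_S,\qquad x_S=\frac{\beta\, w_S}{c_SW}.$$

When an uncovered element $v$ arrives, it buys a cheapest set containing $v$. It also buys each $S$ independently with probability $\min(1,\kappa_vx_S/\beta)$. Then, if $x(v)<1$, it multiplies $w_S$ by $e^{\kappa_v/c_S}$ for every $S\ni v$.

> **Theorem 2.** In random order, LearnOrCover has expected cost at most $\beta\,\big(1+2\ln m+8\ln(n+1)\big)$.

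*Proof.* Let $Y$ be the sum of $\kappa_v$ over the elements that arrive uncovered. Since $\sum_Sc_Sx_S=\beta$, the expected cost is at most $\beta+2\,\mathbb EY$. We may assume that the initial purchase leaves some element uncovered.

An optimal fractional cover uses no set of cost greater than $\mathrm{LP}$ (as observed in [4]). Indeed, such a set would have a value $\theta\in(0,1)$. Deleting it and dividing the other values by $1-\theta$ would give a cheaper cover. Restricting an optimal cover to $\mathcal F$ and scaling up therefore gives a fractional cover $y$ of the remaining elements with cost exactly $\beta$. In particular, $r_u:=\kappa_u/\beta\le1$ for each remaining element $u$.

For the analysis, whenever an uncovered $v$ arrives with $x(v)\ge1$, multiply *all* weights by $e^{r_v}$. This does not change $x$.

*Lower bound on $W$.* In either case, an uncovered arrival $v$ raises $\sum_Sc_Sy_S\ln w_S$ by at least $\kappa_v$. This sum starts at $0$ and is at most $\beta\ln W$. Hence

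$$Y\le\beta\ln W_{\rm final}. \tag{3}$$

*Upper bound on $W$.* Let $V$ be the set of currently uncovered elements, and let $R=1+\sum_{u\in V}r_u$. We show that $W^{1/4}R$ is a supermartingale.

A covered arrival changes nothing. So condition on the past and on the next element $v$ being uncovered. Then $v$ is uniform in $V$. Put $g_u=\frac12\min(1,x(u))$, and let primes denote values after the round.

- Since $e^z\le1+2z$ on $[0,1]$, both kinds of update give $W'/W\le1+4r_vg_v\le(1+r_vg_v)^4$.
- The element $v$ gets covered. Each other $u\in V$ gets covered with probability at least $1-e^{-r_vx(u)}\ge\frac12\min(1,r_vx(u))\ge r_vg_u$.

Using these two facts and $R'\le R-r_v$, with sums over $u\in V\setminus\{v\}$, we get

$$
\begin{aligned}
\mathbb E\big[(W'/W)^{1/4}R'\mid v\big]
&\le \mathbb E[R'\mid v]+r_vg_v(R-r_v)\\
&\le R-r_v-\sum_{u}r_ur_vg_u+r_vg_v\Big(1+\sum_{u}r_u\Big)\\
&\le R+\sum_{u}r_ur_v\,(g_v-g_u).
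\end{aligned}
$$

The last summand is antisymmetric in $u$ and $v$, so the sum averages to zero over $v\in V$. This proves the supermartingale property.

Since $R\ge1$ always, and initially $W\le m$ and $R\le n+1$, we obtain $\mathbb E\big[W_{\rm final}^{1/4}\big]\le m^{1/4}(n+1)$. Jensen's inequality and (3) give $\mathbb EY\le\beta\,(\ln m+4\ln(n+1))$. ∎

## References

1. N. Alon, B. Awerbuch, Y. Azar, N. Buchbinder and J. Naor. The online set cover problem. *SIAM Journal on Computing* 39(2), 2009.
2. N. Buchbinder and J. Naor. The design of competitive online algorithms via a primal-dual approach. *Foundations and Trends in Theoretical Computer Science* 3(2–3), 2009.
3. I. Doron-Arad and J. Naor. A tight $\widetilde\Omega(\sqrt m)$ information-theoretic lower bound for randomized online set cover. arXiv:2609.12183, 2026.
4. A. Gupta, G. Kehne and R. Levin. Random order set cover is as easy as offline. FOCS 2021. arXiv:2111.06842.
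5. A. Gupta, G. Kehne and R. Levin. Set covering with our eyes wide shut. SODA 2024. arXiv:2304.02063.
6. A. Gupta, M. Molinaro and M. Russo. A learning perspective on random-order covering problems. arXiv:2511.07283, 2025.
7. A. Gupta and V. Nagarajan. Approximating sparse covering integer programs online. *Mathematics of Operations Research* 39(4), 2014. arXiv:1205.0175.
8. S. Korman. *On the use of randomization in the online set cover problem.* M.Sc. thesis, Weizmann Institute of Science, 2004.
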